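\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title{Polynomial decay of the confidence region in orbit determination for non-uniformly hyperbolic maps with a parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast the uncertainties of a least squares orbit determination decrease when a parameter of a chaotic map is estimated along with the initial condition. Bertozzi and Bonanno proved that the decay is at most polynomial under two rigid forms of uniform hyperbolicity. For general non-uniformly hyperbolic maps it was only known to be slower than exponential. We prove a polynomial bound along the typical orbits of the measures of maximal entropy of every $C^\infty$ surface diffeomorphism with positive entropy, which includes the standard map at every nonzero parameter. For almost every parameter of any smooth family the exponents are universal: the uncertainty after $N$ observations lies between $N^{-1-o(1)}$ and $O(N^{-1/2})$. The result holds in every dimension under a condition on the measure, and in that generality both exponents are optimal. We also characterize the ergodic measures for which the rate is exactly $N^{-1/2}$, compute the constant, and treat a family of intermittent maps.
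\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Orbit determination reconstructs the state and the physical parameters of a system from observations affected by errors. Since Gauss, its main tool has been the least squares method, which returns a nominal solution and a confidence ellipsoid around it \cite{MG}. Many of the orbits to which the method is applied, such as those of planet-crossing asteroids, are chaotic. It is therefore natural to ask how the ellipsoid shrinks when a chaotic orbit is followed for a longer and longer time.

Spoto and Milani \cite{SM} and Serra, Spoto and Milani \cite{SSM} examined this question numerically for the Chirikov standard map. When its parameter $k$ is among the unknowns, they found that the uncertainty decreases as a power of the number $N$ of observations. In the experiment of \cite{SM}, the exponent for $k$ is close to $-1/2$ on a regular orbit and equals $-0.675$ on a chaotic one. Anomalous power laws had been observed for other systems by Horbelt and Timmer \cite{HT}.

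On the rigorous side, Mar\`o \cite{Ma} treated invariant curves. Mar\`o and Bonanno \cite{MB} proved that, for an ergodic measure without zero Lyapunov exponents, the longest axis of the ellipsoid decays more slowly than any exponential. Bertozzi and Bonanno \cite{BB} then obtained the polynomial lower bound $cN^{-1/2}$ under either of two conditions. Their condition $C_d$ asks for uniform expansion. Their condition $H_d$ asks for uniform hyperbolicity with constant stable and unstable spaces. Neither allows tangencies between stable and unstable directions.

In this paper we prove polynomial bounds without uniform hyperbolicity. Let $f_k$ be any $C^\infty$ family of diffeomorphisms of a closed surface. Let $\sigma_N$ be the uncertainty of $k$ along an orbit which is typical for an ergodic measure of maximal entropy, on which $\partial_kf_k$ does not vanish almost everywhere. We show that $\sigma_N$ lies between two negative powers of $N$ for every $k$ with positive entropy, and that for almost every such $k$
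\[
-1\ \le\ \liminf_{N\to\infty}\frac{\log\sigma_N}{\log N}\ \le\ \limsup_{N\to\infty}\frac{\log\sigma_N}{\log N}\ \le\ -\frac12 .
\]
No transversality or genericity is required of the family. The bound for every $k$ follows quickly from the recurrence estimates of Buzzi, Crovisier and Sarig \cite{BCS}. The exponent $-1$ is our main result and needs a different argument. The orbit segments of all the maps $f_k$ form a manifold whose volume element is essentially the square root of the determinant of the normal matrix. Segments that carry much information on $k$ occupy a large volume, while Yomdin's theorem \cite{Y} bounds the total volume in terms of the entropy.

Section \ref{s:setting} fixes the notation and Section \ref{s:problem} states the problem. In Section \ref{s:Lp} we characterize the rate $N^{-1/2}$ and introduce an integrability condition which contains $C_d$ and $H_d$. Section \ref{s:T} presents the main theorem and its applications. The proofs occupy Sections \ref{s:proof12}, \ref{s:proof3} and \ref{s:proofSPR}. Section \ref{s:examples} shows that the main theorem is optimal, Section \ref{s:intermittent} deals with intermittent maps, and Section \ref{s:conclusions} lists what remains open.

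\section{Setting and Notations}\label{s:setting}

Let $X$ be a domain of $\mathbb R^d$ or a Riemannian manifold of dimension $d$, let $K\subset\mathbb R$ be an open interval, and let $f_k:X\to X$, $k\in K$, be a family of maps. Once $k$ is fixed we write $f=f_k$, and we consider an $f$-invariant probability measure $\mu$, not necessarily absolutely continuous. We assume that $(x,k)\mapsto f_k(x)$ is differentiable at $\mu$-almost every $x$. We put
\[
F(x):=D_xf_k(x),\qquad Y(x):=\partial_kf_k(x)\in T_{fx}X,
\]
and assume that $F(x)$ is invertible and $|Y|\le M$. The derivative of $f^n$ is denoted by $F^n(x)$. If $f$ is not invertible, we replace $(f,\mu)$ by its natural extension without changing notation. The letters $c,C$ denote positive constants which may change from line to line.

For observations at times $0,\dots,N$, the \emph{normal matrices} without and with the parameter are
\[
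C_N:=\sum_{n=0}^N (F^n)^TF^n,\qquad
\widetilde C_N:=\sum_{n=0}^N(\widetilde F^n)^T\widetilde F^n,\qquad\text{where }\widetilde F^n:=\big[\,F^n\ \big|\ \partial_kf_k^n\,\big].
\]
The \emph{covariance matrix} is $\widetilde\Gamma_N:=\widetilde C_N^{-1}$. We call $\lambda_N$ its largest eigenvalue and $\sigma_N^2$ its last diagonal entry. Thus $\sqrt{\lambda_N}$ is the longest semi-axis of the confidence ellipsoid, $\sigma_N$ is the uncertainty of $k$, and
\[
\lambda_N\ge\sigma_N^2 .
\]
Both are set to $+\infty$ if $\widetilde C_N$ is singular. For a diffeomorphism one may also use \emph{centred} observations, at times $-N,\dots,N$, as in \cite{SM,MB}.

A \emph{variation} along the orbit of $x$ is a sequence $w_n\in T_{f^nx}X$ such that
\[
w_{n+1}=F(f^nx)w_n+Y(f^nx).
\]
Equivalently, $w_n=F^n(x)w_0+\partial_kf^n_k(x)$. Let
\[
I_N(x):=\min\Big\{\sum_{n=0}^N|w_n|^2\ :\ w\text{ is a variation}\Big\},
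\]
and let $v_N$ be the initial vector of the minimizer. The number $I_N$ is the Schur complement of $C_N$ in $\widetilde C_N$. Hence $\det\widetilde C_N=I_N\det C_N$ and, when $I_N>0$,
\begin{equation}\label{e:schur}
\widetilde\Gamma_N=\begin{bmatrix}C_N^{-1}&0\\0&0\end{bmatrix}+\frac1{I_N}\begin{bmatrix}v_N\\1\end{bmatrix}\begin{bmatrix}v_N\\1\end{bmatrix}^T,\qquad \sigma_N^2=\frac1{I_N}.
\end{equation}

\begin{definition}
A \textbf{shadowing field} is a measurable vector field $\alpha$ such that $\alpha(fx)=F(x)\alpha(x)+Y(x)$ for $\mu$-almost every $x$.
\end{definition}

This equation is the linearized conjugacy equation of structural stability, also called the twisted cohomological equation \cite{Ru,BS}. The minimization defining $I_N$ is that of least squares shadowing, whose convergence on uniformly hyperbolic attractors was studied by Wang \cite{Wa}. A shadowing field is a variation along almost every orbit, so
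\begin{equation}\label{e:upper}
I_N(x)\le\sum_{n=0}^N|\alpha(f^nx)|^2 .
\end{equation}

\section{Statement of the Problem}\label{s:problem}

Suppose that some vector is exponentially contracted by $F^n(x)$. Then \eqref{e:schur} shows that $\lambda_N$ does not tend to zero with forward observations, whatever the role of $k$. This happens under $H_d$ as soon as the contracting block is present. We therefore work with $\sigma_N^2$. Its lower bounds are also lower bounds for $\lambda_N$, and we shall see that for centred observations the two quantities have the same order.

\medskip
\noindent\textbf{Problem.} Decide when $\sigma_N$ has order $N^{-1/2}$. For non-uniformly hyperbolic maps, bound $\sigma_N$ from below by a power of $N$ and find the best exponent.

\section{Condition $L_p$ and Applications}\label{s:Lp}

The first question has a complete answer, which requires no hyperbolicity. We call $\mu$ \emph{nondegenerate} if $\mu\{Y\ne0\}>0$. Otherwise the observations carry no first order information on $k$.

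\begin{theorem}\label{t:law}
Let $\mu$ be ergodic and nondegenerate. Let $J$ be the infimum of $\int|\alpha|^2d\mu$ over all shadowing fields, with $\inf\emptyset=+\infty$. Then $J>0$, and for $\mu$-almost every $x$
\[
\lim_{N\to\infty}N\sigma_N^2(x)=\frac1J .
\]
For centred observations the limit is $1/(2J)$. In particular $\sigma_N=O(N^{-1/2})$ always holds, and a bound $\sigma_N\ge c(x)N^{-1/2}$ holds if and only if there is a square integrable shadowing field.
\end{theorem}

Suppose now that a measurable invariant splitting $T_xX=E^s(x)\oplus E^u(x)$ is given almost everywhere, with projections $\Pi^s,\Pi^u$. For $\chi>0$ put
\[
\Theta(x):=\sup_{n\ge0}\,e^{\chi n}\max\big\{\|F^n(x)\Pi^s(x)\|,\ \|F^{-n}(x)\Pi^u(x)\|\big\}.
\]
For $p>0$, we say that \emph{condition $L_p$} holds if $\Theta\in L^p(\mu)$ for some splitting and some $\chi>0$. In this case we use the classical series
\begin{equation}\label{e:alpha}
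\alpha(x):=\sum_{n\ge0}F^n(f^{-n}x)\Pi^sY(f^{-n-1}x)-\sum_{n\ge1}F^{-n}(f^nx)\Pi^uY(f^{n-1}x).
\end{equation}

\begin{theorem}\label{t:Lp}
Assume condition $L_p$. Then \eqref{e:alpha} is the unique shadowing field, and it belongs to $L^p(\mu)$. Moreover, for $\mu$-almost every $x$:
\begin{enumerate}
\item[(i)] If $\alpha\in L^q(\mu)$ with $0<q\le2$, then $\sigma_N^2\ge c(x)N^{-2/q}$ for all $N\geq1$, with forward or centred observations. One may always take $q=\min\{p,2\}$.
\item[(ii)] If $\mu$ is ergodic and nondegenerate, then for centred observations
\[
\lambda_N/\sigma_N^2\longrightarrow1+|\alpha(x)|^2 .
\]
The same holds for forward observations if $E^s=\{0\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:uniform}
Let $\mu$ be ergodic and nondegenerate. Assume that $C_d$ or $H_d$ holds, or that $\mu$ is supported on a compact uniformly hyperbolic set. Then $0<\int|\alpha|^2d\mu<\infty$ and $N\sigma_N^2\to(\int|\alpha|^2d\mu)^{-1}$ almost everywhere. Under $C_d$,
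\[
N\lambda_N(x)\longrightarrow\frac{1+|\alpha(x)|^2}{\int|\alpha|^2d\mu}.
\]
\end{corollary}

\begin{proof}
It suffices to see that $\Theta$ is bounded for some $\chi>0$. On a hyperbolic set this is the definition. Condition $C_d$ says that $\sum_{i\ge1}\|[F^i(x)]^{-1}\|$ is uniformly bounded. Hence one of boundedly many initial terms is at most $1/2$, and concatenating such products gives uniform exponential decay. So we may take $E^s=\{0\}$. Condition $H_d$ gives a constant splitting and uniform bounds on the corresponding sums for the two blocks, so the same argument applies to each block.
\end{proof}

Thus the bound of \cite{BB} needs only $L_2$, and it is then an asymptotic equality for $\sigma_N^2$. The rate $N^{-1/2}$ is attained, for instance, by every nondegenerate ergodic measure of an Anosov diffeomorphism.

\section{Condition $T$ and Applications}\label{s:T}

From here to Section \ref{s:examples}, except in Section \ref{s:proof12}, $X$ is a closed manifold, $(x,k)\mapsto f_k(x)$ is $C^\infty$, and every $f_k$ is a diffeomorphism. Let
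\[
B_n(y,\rho):=\{z: d(f^jz,f^jy)\le\rho\text{ for }0\le j\le n\}.
\]
We say that an $f$-invariant probability measure $\mu$ satisfies \emph{condition $T$} if the following two properties hold.
\begin{enumerate}
\item[(T1)] There are an invariant splitting and constants $\chi,R,C>0$, $\varepsilon\in(0,\chi/4]$, $\theta\in(0,1)$ such that the set
\[
P:=\{x:\Theta(f^jx)\le Re^{\varepsilon|j|}\text{ for all }j\in\mathbb Z\}
\]
and its entrance time $\tau(x):=\min\{n\ge0:f^nx\in P\}$ satisfy $\mu\{\tau>n\}\le C\theta^n$ for all $n$.
\item[(T2)] For every $\eta>0$ there are $\rho,C>0$ such that $\mu(B_n(y,\rho))\le Ce^{-n(\htop(f)-\eta)}$ for all $y$ and $n$.
\end{enumerate}

\begin{theorem}\label{t:main}
Every $C^\infty$ family $\{f_k\}_{k\in K}$ has a set $K^*\subset K$ of full Lebesgue measure with the following property. Let $k\in K$, and let $\mu$ be an $f_k$-invariant measure satisfying condition $T$.
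\begin{enumerate}
\item[(i)] Condition $L_p$ holds for some $p>0$. Hence there is $A=A(k,\mu)$ such that $\lambda_N\ge\sigma_N^2\ge c(x)N^{-A}$ for $\mu$-almost every $x$.
\item[(ii)] If $k\in K^*$, then $\alpha\in L^q(\mu)$ for every $q<1$. Hence, for $\mu$-almost every $x$ and every $a>2$,
\[
\lambda_N\ \ge\ \sigma_N^2\ \ge\ N^{-a}\qquad\text{for all large }N .
\]
\end{enumerate}
Both statements hold for forward and for centred observations.
\end{theorem}

To apply the theorem we recall two notions from \cite{BCS}. A set $\Lambda$ is a \emph{$(\chi,\varepsilon)$-Pesin block} if there are a splitting along its orbits and a constant $R_0$ such that, for $y\in\Lambda$, $j\in\mathbb Z$ and $n\ge0$,
\[
\max\big\{\|F^n|_{E^s(f^jy)}\|,\ \|F^{-n}|_{E^u(f^jy)}\|\big\}\le R_0e^{-\chi n+\varepsilon|j|}.
\]
The map $f$ is \emph{strongly positively recurrent} (SPR) if there is $\chi>0$ such that, for each $\varepsilon>0$, some $(\chi,\varepsilon)$-Pesin block has measure bounded away from zero for all ergodic measures with entropy close enough to $\htop(f)$. Every $C^\infty$ diffeomorphism of a closed surface with positive entropy is SPR \cite[Theorem A]{BCS}.

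\begin{proposition}\label{p:SPR}
Every ergodic measure of maximal entropy of a $C^\infty$ SPR diffeomorphism with positive entropy satisfies condition $T$.
\end{proposition}

Combining this with Theorems \ref{t:law}, \ref{t:Lp} and \ref{t:main} gives the result announced in the introduction.

\begin{corollary}\label{c:surface}
Let $X$ be a closed surface, let $\htop(f_k)>0$, and let $\mu$ be a nondegenerate ergodic measure of maximal entropy of $f_k$. There is $A$ such that, for $\mu$-almost every $x$ and all large $N$,
\[
c(x)N^{-A}\le\sigma_N^2\le C(x)N^{-1}.
\]
If $k\in K^*$, any $A>2$ will do. For centred observations the same bounds hold for both $\sigma_N^2$ and $\lambda_N$.
\end{corollary}

\begin{corollary}\label{c:standard}
For the standard map $f_k(x,y)=(x+y-k\sin x,\ y-k\sin x)$ on $(\mathbb R/2\pi\mathbb Z)^2$, the conclusions of Corollary \ref{c:surface} hold for every $k\ne0$ and every ergodic measure of maximal entropy.
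\end{corollary}

\begin{proof}
The topological entropy is positive for $k\ne0$, see \cite{Ol}. If $Y=-(\sin x,\sin x)$ vanished almost everywhere, the invariant measure would be supported on the finite set $\{0,\pi\}^2$ and would have zero entropy.
\end{proof}

The next result shows that the exponent $2$ in Theorem \ref{t:main} cannot be lowered, and that the exceptional parameters cannot be removed.

\begin{theorem}\label{t:sharp}
Let $\kappa\in(0,1]$. There is a $C^\infty$ family of diffeomorphisms of $S^2\times\mathbb T$ such that $f_0$ has a measure of maximal entropy satisfying condition $T$ and, almost everywhere,
\[
\sigma_N^2\le C(x)\Big(\frac{\log^3N}{N}\Big)^{2/\kappa}\qquad\text{for all large }N .
\]
For $\kappa=1$ the family can be chosen so that this holds for every $f_k$, $k\in\mathbb R$.
\end{theorem}

\section{Proof of Theorems \ref{t:law} and \ref{t:Lp}}\label{s:proof12}

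\begin{proof}[Proof of Theorem \ref{t:law}]
Put $a_n:=I_{n-1}\ge0$. The restriction of a variation to a shorter interval is a variation, so $a_{m+n}\ge a_m+a_n\circ f^m$. By Kingman's theorem \cite{Ki},
\[
\frac{a_n}n\longrightarrow J':=\sup_n\frac1n\int a_n\,d\mu\in[0,+\infty]\qquad\text{almost everywhere}.
\]
Integrating \eqref{e:upper} gives $J'\le J$.

Suppose that $J'<\infty$. Let $(w_j^n(x))_{0\le j<n}$ be the minimizer for $a_n(x)$, which depends measurably on $x$, and set
\[
\alpha_n(x):=\frac1n\sum_{j=0}^{n-1}w^n_j(f^{-j}x).
\]
By convexity and invariance, $\int|\alpha_n|^2d\mu\le\frac1n\int a_n\,d\mu\le J'$. The recurrence for variations gives
\[
\alpha_n(fx)-F(x)\alpha_n(x)-Y(x)=\frac1n\Big[w_0^n(fx)-F(x)w_{n-1}^n(f^{1-n}x)-Y(x)\Big].
\]
After division by $1+\|F\|$, the right side has $L^2$ norm at most $(2\sqrt{nJ'}+M)/n$, which tends to zero. The operator $\beta\mapsto(\beta\circ f-F\beta)/(1+\|F\|)$ is bounded on $L^2$. Hence a weak limit point $\alpha$ of $(\alpha_n)$ is a shadowing field with $\int|\alpha|^2d\mu\le J'$. So $J=J'$, and the infimum is attained when it is finite. In particular $J=0$ would force $Y=0$ almost everywhere. The statement now follows from \eqref{e:schur}.

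For centred observations the minimum is at least $a_N(f^{-N}x)+a_{N+1}(x)$ and at most $\sum_{|n|\le N}|\alpha(f^nx)|^2$. Kingman's and Birkhoff's theorems for $f$ and $f^{-1}$ show that it grows like $2JN$ if $J<\infty$, and faster than linearly otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Lp}]
Estimating \eqref{e:alpha} term by term, we get
\begin{equation}\label{e:alphabound}
|\alpha(x)|\le M\sum_{n\in\mathbb Z}e^{-\chi|n|}\Theta(f^nx).
\end{equation}
The right side is in $L^p$, by Minkowski's inequality if $p\ge1$ and by the subadditivity of $t^p$ if $p<1$. A shift of the indices shows that $\alpha$ is a shadowing field.

Every $v\in T_xX$ satisfies
\begin{equation}\label{e:expansive}
|v|\le|\Pi^sv|+|\Pi^uv|\le e^{-\chi N}\big(\Theta(f^{-N}x)|F^{-N}v|+\Theta(f^Nx)|F^Nv|\big).
\end{equation}
If $v$ is the difference of two shadowing fields, then $F^{\pm N}v(x)=v(f^{\pm N}x)$. The right side then tends to zero in measure, which proves uniqueness.

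For (i), Birkhoff's theorem gives
\[
\sum_{|n|\le N}|\alpha(f^nx)|^2\le\Big(\sum_{|n|\le N}|\alpha(f^nx)|^q\Big)^{2/q}=O(N^{2/q}),
\]
and we apply \eqref{e:upper} or its centred version.

For (ii), Birkhoff's theorem gives $\Theta(f^{\pm N}x)=O(N^{1/p})$. So \eqref{e:expansive} implies $\|C_N^{-1}\|\le C(x)e^{-\chi N}$ in both cases of the statement. Since $v_N$ is the minimizer,
\[
(v_N-\alpha(x))^TC_N(v_N-\alpha(x))=\sum_n|\alpha(f^nx)|^2-I_N ,
\]
where the sum runs over the observation times. The right side and $I_N$ grow at most polynomially. Hence $v_N\to\alpha(x)$ and $I_N\|C_N^{-1}\|\to0$. Also $I_N>0$ for large $N$, by Theorem \ref{t:law}. By \eqref{e:schur}, $I_N\widetilde\Gamma_N$ converges to a matrix of rank one whose nonzero eigenvalue is $1+|\alpha(x)|^2$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof3}

By (T1), $\Theta\le Re^{\varepsilon\tau}$. Hence $\Theta\in L^p$ whenever $e^{p\varepsilon}\theta<1$, and Theorem \ref{t:Lp} gives (i).

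For (ii) it is enough to use three observation times. For $m,n\ge0$ define the embedding
\[
\Psi_{m,n}(y,k):=(f_k^{-m}y,\ y,\ f_k^ny,\ k).
\]
Let $D_{m,n}(y,k)$ be the $d$-dimensional Jacobian of $\Psi_{m,n}(\cdot,k)$. Let $I_{m,n}(y,k)$ be the minimum of $|w_{-m}|^2+|w_0|^2+|w_n|^2$ over the variations along the orbit of $y$. The Gram matrix of $D\Psi_{m,n}$ is the normal matrix of these three times, with $1$ added to its last diagonal entry. So the $(d+1)$-dimensional Jacobian of $\Psi_{m,n}$ is
\[
\mathcal J_{m,n}=D_{m,n}\sqrt{1+I_{m,n}} .
\]
Put $V_{m,n}(k):=\int_X\mathcal J_{m,n}(y,k)\,dy$ and $h(k):=\htop(f_k)$.

We use two results of Yomdin \cite{Y}; see also \cite{Ne}. First, if $G$ is a $C^\infty$ map of a closed manifold and $\Delta$ is a closed $C^\infty$ submanifold, then
\[
\limsup_{t\to\infty}\frac1t\log\Vol(G^t\Delta)\le\htop(G).
\]
Second, the topological entropy is upper semicontinuous in the $C^\infty$ topology.

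\begin{lemma}\label{l:volume}
There is a set $K^*\subset K$ of full measure such that, for every $k\in K^*$ and $\eta>0$, there is $C$ with
\[
V_{m,n}(k)\le Ce^{(m+n)(h(k)+\eta)}\qquad\text{for all }m,n\ge0 .
\]
\end{lemma}

\begin{proof}
Let $Q\subset K$ be a compact interval and put $h_Q:=\sup_Qh$. Choose a smooth map $\gamma$ from the circle $\mathbb T$ onto $Q$, and define $g(y,\vartheta):=(f_{\gamma(\vartheta)}y,\vartheta)$ on $Z:=X\times\mathbb T$. Every ergodic measure of $g$ lives on one fibre, so $\htop(g)=h_Q$ by the variational principle. Let $\Delta$ be the diagonal of $Z^3$ and let
\[
G_{m,n}:=g^{-m}\times\mathrm{id}\times g^n,\qquad\text{so that}\quad\htop(G_{m,n})=(m+n)h_Q .
\]
The manifold $\Psi_{m,n}(X\times Q)$ is the image of $G_{m,n}\Delta$ under a Lipschitz map which does not depend on $m,n$. Therefore
\[
\int_QV_{m,n}(k)\,dk\le C\Vol(G_{m,n}\Delta).
\]

Fix an integer $A\ge1$. For $m+n\ge1$ put $t:=\lceil(m+n)/A\rceil$, $a:=\lfloor m/t\rfloor$ and $b:=\lfloor n/t\rfloor$. Then $a+b\le A$ and $G_{m,n}=G_{m-at,\,n-bt}\circ G_{a,b}^t$. The first factor is $L^t$-Lipschitz, where $L\ge1$ is a Lipschitz constant for $g^{\pm1}$. Applying Yomdin's inequality to the finitely many maps $G_{a,b}$ with $a+b\le A$, we get
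\[
\Vol(G_{m,n}\Delta)\le C_A\,L^{(d+1)t}e^{t(Ah_Q+1)} .
\]
Given $\eta>0$, a large $A$ yields $\int_QV_{m,n}\,dk\le Ce^{(m+n)(h_Q+\eta)}$. Consequently
\[
\sum_{m,n\ge0}e^{-(m+n)(h_Q+2\eta)}V_{m,n}(k)<\infty\qquad\text{for almost every }k\in Q .
\]
Let $K^*$ be the set of $k$ for which this sum is finite for every rational $\eta>0$ and every $Q\ni k$ with rational endpoints. By upper semicontinuity, each $k$ lies in such a $Q$ with $h_Q\le h(k)+\eta$. The lemma follows.
\end{proof}

We now fix $k$ and assume (T1). The next lemma shows that a large value of $\alpha$ between two visits to $P$ forces a large volume. Its constants do not depend on the length of the excursion. Put $B_{m,n}(x,\delta):=f^m\big(B_{m+n}(f^{-m}x,\delta)\big)$.

\begin{lemma}\label{l:local}
For every sufficiently small $\delta>0$ there is $C_\delta$ such that, whenever $m,n\ge0$, $f^{-m}x\in P$ and $f^nx\in P$,
\[
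|\alpha(x)|\le C_\delta\int_{B_{m,n}(x,\delta)}\mathcal J_{m,n}(y,k)\,dy .
\]
\end{lemma}

\begin{proof}
For $-m\le j\le n$ put $x_j:=f^jx$, $\alpha_j:=\alpha(x_j)$ and $\omega_j:=\min\{j+m,\,n-j\}$. By the definition of $P$ and by \eqref{e:alphabound},
\begin{equation}\label{e:tempered}
\Theta(x_j)\le Re^{\varepsilon\omega_j},\qquad|\alpha_j|\le Ce^{\varepsilon\omega_j}.
\end{equation}
All constants below are independent of $x,m,n$. For a sequence $u_j\in T_{x_j}X$ we write $\|u\|_\beta:=\max_je^{\beta\omega_j}|u_j|$.

\smallskip
\noindent\emph{Step 1: the linear problem.} Let $v^s\in E^s(x_{-m})$, $v^u\in E^u(x_n)$ and $e_j\in T_{x_j}X$ be given. The problem
\[
u_j=F(x_{j-1})u_{j-1}+e_j\quad(-m<j\le n),\qquad\Pi^su_{-m}=v^s,\quad\Pi^uu_n=v^u
\]
has the unique solution
\[
u_j=F^{j+m}v^s+F^{j-n}v^u+\sum_{-m<i\le j}F^{j-i}\Pi^se_i-\sum_{j<i\le n}F^{j-i}\Pi^ue_i .
\]
By \eqref{e:tempered}, the term of index $i$ has norm at most $Re^{-\chi|i-j|+\varepsilon\omega_i}|e_i|$. Since $|\omega_i-\omega_j|\le|i-j|$, we obtain
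\begin{equation}\label{e:green}
\|u\|_\beta\le C_1\big(|v^s|+|v^u|+\|e\|_{\beta+\varepsilon}\big)\qquad\text{for }\beta=0\text{ and }\beta=\chi/2 .
\end{equation}

\noindent\emph{Step 2: a set of orbits with definite volume.} Let
\[
U:=\{y:d(f^jy,x_j)\le\delta e^{-\chi\omega_j/2}\text{ for }-m\le j\le n\}\subset B_{m,n}(x,\delta).
\]
The maps $\varphi_j(\xi,k'):=\exp_{x_j}^{-1}f_{k'}(\exp_{x_{j-1}}\xi)$ are defined on a neighbourhood of $(0,k)$ of uniform size, and their second derivatives are uniformly bounded. A sequence $\exp_{x_j}\xi_j$ with small $\xi_j$ is an orbit exactly when $\xi$ solves the recurrence of Step 1 with
\[
e_j=\mathcal N_j(\xi):=\varphi_j(\xi_{j-1},k)-F(x_{j-1})\xi_{j-1}.
\]
We have $\mathcal N(0)=0$. Since $\chi/2+\varepsilon\le\chi$, on the ball $\|\xi\|_{\chi/2}\le\delta$ we also have
\[
\|\mathcal N(\xi)-\mathcal N(\xi')\|_{\chi/2+\varepsilon}\le C\delta\|\xi-\xi'\|_{\chi/2}.
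\]
Let $\delta$ be small and $|v^s|,|v^u|\le\delta/(4C_1)$. By \eqref{e:green}, the map which sends $\xi$ to the solution of the linear problem with data $v^s,v^u,\mathcal N(\xi)$ is a contraction of this ball. Its fixed point is the orbit of a point of $U$. Thus the image of $U$ under
\[
y\longmapsto\big(\Pi^s\exp_{x_{-m}}^{-1}f^{-m}y,\ \ \Pi^u\exp_{x_n}^{-1}f^ny\big)
\]
contains a product of two balls of radius $\delta/(4C_1)$ and total dimension $d$. This map is the composition of $\Psi_{m,n}(\cdot,k)$ with a $CR$-Lipschitz map. Hence
\begin{equation}\label{e:area}
\int_UD_{m,n}(y,k)\,dy\ge c\,\delta^d .
\end{equation}

\noindent\emph{Step 3: comparison of variations.} Let $y\in U$, put $\xi_j:=\exp_{x_j}^{-1}f^jy$, and let $w$ be any variation along the orbit of $y$. The vectors $\hat w_j:=D(\exp_{x_j}^{-1})w_j$ satisfy $|\hat w_j|\le2|w_j|$ and
\[
\hat w_j=\partial_\xi\varphi_j(\xi_{j-1},k)\,\hat w_{j-1}+\partial_k\varphi_j(\xi_{j-1},k).
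\]
The sequence $\alpha_j$ satisfies the same recurrence with $0$ in place of $\xi_{j-1}$. So $u:=\hat w-\alpha$ solves the recurrence of Step 1 with
\[
|e_j|\le C|\xi_{j-1}|\big(1+|\alpha_{j-1}|+|u_{j-1}|\big)\le C\delta e^{-\chi\omega_j/2}\big(e^{\varepsilon\omega_j}+\|u\|_0\big).
\]
Since $2\varepsilon\le\chi/2$, this gives $\|e\|_\varepsilon\le C\delta(1+\|u\|_0)$. At the two endpoints, $\alpha$ and the projections are bounded by \eqref{e:tempered}. For small $\delta$, inequality \eqref{e:green} with $\beta=0$ therefore yields $\|u\|_0\le C(1+|w_{-m}|+|w_n|)$. Now $|\alpha(x)|\le2|w_0|+\|u\|_0$, and minimizing over $w$ we find
\[
|\alpha(x)|\le C\sqrt{1+I_{m,n}(y,k)}\qquad\text{for every }y\in U .
\]
We conclude by multiplying by $D_{m,n}(y,k)$, integrating over $U$ and using \eqref{e:area}.
\end{proof}

We can now prove (ii). Let $k\in K^*$ and $q\in(0,1)$, and choose $\eta>0$ such that
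\[
e^{2\eta q}\theta^{1-q}<1 .
\]
Take $\delta$ small enough for Lemma \ref{l:local} and smaller than the radius that (T2) associates with $\eta$.

Let $A_{m,n}$ be the set of points whose first visits to $P$ in the past and in the future occur at times $-m\le0$ and $n\ge0$. By (T1) and Poincar\'e recurrence, these sets partition $X$ up to a null set. Either $m=n=0$, or $m,n\ge1$ and $\tau(f^{1-m}x)=m+n-1$ on $A_{m,n}$. Therefore
\[
\mu(A_{m,n})\le C\theta^{m+n}.
\]
The relation $y\in B_{m,n}(x,\delta)$ is symmetric in $x$ and $y$. So Lemma \ref{l:local}, Fubini's theorem, (T2) and Lemma \ref{l:volume} give
\begin{align*}
\int_{A_{m,n}}|\alpha|\,d\mu&\le C\int_X\mathcal J_{m,n}(y,k)\,\mu\big(B_{m,n}(y,\delta)\big)\,dy\\
&\le Ce^{-(m+n)(h(k)-\eta)}V_{m,n}(k)\le Ce^{2\eta(m+n)} .
\end{align*}
By H\"older's inequality,
\[
\int|\alpha|^qd\mu\le\sum_{m,n\ge0}\Big(\int_{A_{m,n}}|\alpha|\,d\mu\Big)^q\mu(A_{m,n})^{1-q}\le C\sum_{m,n\ge0}\big(e^{2\eta q}\theta^{1-q}\big)^{m+n}<\infty .
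\]
Applying Theorem \ref{t:Lp}(i) along a sequence $q\uparrow1$ completes the proof. \qed

\section{Proof of Proposition \ref{p:SPR}}\label{s:proofSPR}

Let $f$ and $\mu$ be as in the proposition, and put $h:=\htop(f)$. By \cite[\S1.4]{BCS}, $\mu$ is the measure of maximal entropy of an SPR Borel homoclinic class. We use the following known facts.
\begin{enumerate}
\item[(a)] There is $\chi>0$ such that, for every $\varepsilon_0>0$, the entrance time into some $(\chi,\varepsilon_0)$-Pesin block has an exponential tail with respect to $\mu$. This is the theorem ``Exponential Tails'' in \cite[\S1.5]{BCS}.
\item[(b)] There are an irreducible SPR countable Markov shift $(\Sigma,\varsigma)$ of entropy $h$ and a H\"older map $\pi:\Sigma\to X$ with $\pi\circ\varsigma=f\circ\pi$, such that $\mu=\pi_*\nu$ for the measure of maximal entropy $\nu$ of $\Sigma$. The map $\pi$ is finite-to-one on the set $\Sigma^\#$ of sequences in which some symbol recurs infinitely often in the past and some symbol does so in the future. This is the SPR coding of \cite{BCS}, which builds on \cite{Sa,BO,BCS1}.
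\item[(c)] Fix a symbol $a$ of such a shift. The cylinder of any path with $s$ edges from $a$ to $a$ has measure $\nu[a]e^{-sh}$, and the entrance time into $[a]$ has an exponential tail \cite{GS}.
\item[(d)] The tail entropy $h^*(\rho):=\sup_y\htop\big(f,\bigcap_nB_n(y,\rho)\big)$ of a $C^\infty$ map tends to $0$ with $\rho$ \cite{Bu}. For a compact invariant set $Z$ one has $\htop(f|_Z)\le h(f|_Z,\rho)+h^*(\rho)$, where $h(f|_Z,\rho)$ is the growth rate of minimal $(t,\rho)$-spanning sets \cite[Theorem 2.4]{Bo72}.
\end{enumerate}

\begin{proof}[Proof of (T1)]
Let $\Lambda$ be a block as in (a), with $\varepsilon_0\le\chi/2$ and constant $R_0\ge1$. We only have to bound the projections. Let $y\in\Lambda$, put $R_j:=R_0e^{\varepsilon_0|j|}$, and take unit vectors $v^s\in E^s(f^jy)$ and $v^u\in E^u(f^jy)$. For $i:=\lceil(2/\chi)\log(2R_j)\rceil$ we have
\[
|F^iv^s|\le R_je^{-\chi i}\le\tfrac12,\qquad|F^iv^u|\ge R_j^{-1}e^{(\chi-\varepsilon_0)i}\ge2 .
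\]
With $b:=\log\max\|F^{\pm1}\|$, this gives $|v^u-v^s|\ge e^{-bi}\ge cR_j^{-2b/\chi}$. Hence both projections have norm at most $CR_j^{2b/\chi}$, and $\Theta(f^jy)\le CR_j^{1+2b/\chi}$. If $(1+2b/\chi)\varepsilon_0\le\chi/4$, then $\Lambda$ is contained in a set $P$ of the required form.
\end{proof}

\begin{proof}[Proof of (T2)]
We count loops by means of the tail entropy, in the spirit of Burguet's count of periodic points \cite{Bur}. By (c) there is an integer $L$ such that the probability of avoiding $a$ for $Ln$ consecutive times is at most $Ce^{-nh}$. Given $\eta>0$, choose $\rho$ with $h^*(4\rho)\le\eta$. Then choose $r\ge1$ such that sequences agreeing on $[-r,r]$ have images at distance at most $\rho$.

Fix $y$, $n$ and integers $\ell_1,\ell_2\in[r,r+Ln]$, and put $s:=n+\ell_1+\ell_2$. Let $\mathcal W$ be the set of paths from $a$ to $a$, indexed by $[-\ell_1,n+\ell_2]$, whose cylinder meets $\pi^{-1}B_n(y,\rho)$. This set is finite by (c). Each of these cylinders is mapped by $\pi$ into $B_n(y,2\rho)$.

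Suppose that $\mathcal W\neq\emptyset$. The bi-infinite concatenations of paths of $\mathcal W$, with one of them starting at $-\ell_1$, form a compact set $\Omega\subset\Sigma^\#$. On it, $\varsigma^s$ is a full shift on $|\mathcal W|$ symbols. A factor map with finite fibres preserves entropy \cite[Theorem 17]{Bo71}. So the compact invariant set $Z:=\bigcup_{0\le i<s}f^i\pi\Omega$ satisfies
\[
s\,\htop(f|_Z)\ge\log|\mathcal W| .
\]
On the other hand, $f^{is}z\in B_n(y,2\rho)$ for every $z\in\pi\Omega$ and every $i$. In each period of length $s$, therefore, $n+1$ positions of the orbit are prescribed up to a set of diameter $4\rho$. The remaining positions are consecutive. By the definition of $h$, they are described at the same scale by one of at most $Ce^{(s-n)(h+\eta)}$ sets, where $C$ depends only on $\rho$ and $\eta$. Thus
\[
s\,h(f|_Z,4\rho)\le\log C+(s-n)(h+\eta).
\]
By (d), $|\mathcal W|\le Ce^{(s-n)(h+\eta)+\eta s}$. By (c), the cylinders of $\mathcal W$ have total measure at most $Ce^{-nh+2\eta s}$.

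Outside a set of measure $Ce^{-nh}$, a sequence visits $a$ both in $[-r-Ln,-r]$ and in $[n+r,n+r+Ln]$. Summing over $\ell_1,\ell_2$ and using $s\le2r+(2L+1)n$, we get
\[
\mu(B_n(y,\rho))\le C(Ln+1)^2e^{-nh+2\eta(2L+1)n}.
\]
Since $L$ does not depend on $\eta$, this proves (T2).
\end{proof}

\section{Proof of Theorem \ref{t:sharp}}\label{s:examples}

In the examples the shadowing field is a random series of the type studied by Kesten \cite{Ke}. The estimates we need follow directly from a martingale.

\subsection*{The families}
Let $S$ be a $C^\infty$ diffeomorphism of $S^2$ whose nonwandering set consists of a hyperbolic horseshoe $\Lambda$, conjugate to the full shift on $\{0,1,2\}$, and of finitely many periodic orbits. Let $g_0,g_1,g_2$ be orientation-preserving $C^\infty$ diffeomorphisms of $\mathbb T=\mathbb R/\mathbb Z$. Convex combinations of their lifts give a smooth family $(g_z)_{z\in S^2}$ of diffeomorphisms with $g_z=g_i$ near the part of $\Lambda$ labelled $i$. Define
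\[
f_k(z,t):=(Sz,\ g_z(t)+k).
\]
Circle homeomorphisms in the fibres add no entropy, so $\htop(f_k)=\log3$ by \cite[Theorem 17]{Bo71}. Any invariant measure that projects to the uniform Bernoulli measure on $\Lambda$ has maximal entropy and satisfies (T2).

For a point of $\Lambda\times\mathbb T$, let $i_n$ be its symbols and let $t_n$ be its circle coordinates. Put
\[
a_n:=g_{i_n}'(t_n),\qquad b_n:=a_n^\kappa,
\]
and let $\FF_n$ be the $\sigma$-algebra generated by $t_n$ and $(i_j)_{j\ge n}$, so that $\FF_{n+1}\subset\FF_n$. We choose the maps and the measure so that, for some $\varrho<1$,
\begin{equation}\label{e:mart}
\tfrac12\le b_n\le2,\qquad\EE[b_n\mid\FF_{n+1}]=1,\qquad\EE[\sqrt{b_n}\mid\FF_{n+1}]\le\varrho .
\end{equation}

For $\kappa<1$, take $g_i(0)=0$ and $g_i'(0)^\kappa=(1+i)/2$. At $k=0$, the product of the Bernoulli measure with $\delta_0$ satisfies \eqref{e:mart}.

For $\kappa=1$, take $g_i=g+i/3$, where $g^{-1}(t)=t+\frac1{4\pi}\sin2\pi t$, and let $k$ be arbitrary. The image of Lebesgue measure under $g_i+k$ has density
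\[
q_i(t)=1+\tfrac12\cos2\pi(t-k-i/3),
\]
and $q_0+q_1+q_2=3$. Hence there is a stationary process in which the $i_n$ are independent and uniform, and $t_n$ is uniform and independent of $(i_j)_{j\ge n}$. Its law is our measure. Given $\FF_{n+1}$, we have $i_n=i$ with probability $q_i(t_{n+1})/3$, and in that case $b_n=1/q_i(t_{n+1})$. The two conditional expectations in \eqref{e:mart} are therefore $1$ and $\frac13\sum_i\sqrt{q_i(t_{n+1})}$. The latter is uniformly smaller than $1$, because the three numbers $q_i(t)$ are never all equal.

\subsection*{Property (T1)}
The derivative of $f_k$ is block diagonal on $\Lambda\times\mathbb T$, and we include the circle direction in $E^s$. Choose $\chi>0$ below the hyperbolicity rate of $\Lambda$ and such that $\varrho_1:=\varrho e^{\kappa\chi/2}<1$. Define
\[
W_n:=\sup_{j\ge0}\log\big(e^{\kappa\chi j}b_n\cdots b_{n+j-1}\big)=\max\{0,\ \kappa\chi+\log b_n+W_{n+1}\}.
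\]
Then $\Theta\circ f^n\le Ce^{W_n/\kappa}$ and $|W_n-W_{n+1}|\le B:=\kappa\chi+\log2$. By \eqref{e:mart},
\[
\EE\,e^{W_n/2}\le\sum_{j\ge0}\varrho_1^j<\infty,\qquad\EE[e^{W_n/2}\mid\FF_{n+1}]\le1+\varrho_1e^{W_{n+1}/2}.
\]
Put $\varepsilon':=\kappa\chi/4$. It suffices to find $R'>0$ such that the following event has probability exponentially small in $N$: for each $n\in[0,N]$ there is $s\in\mathbb Z$ with $W_s>R'+\varepsilon'|n-s|$.

By Markov's inequality, the probability that some $s\notin[-N,2N]$ satisfies this for some $n\in[0,N]$ is at most $Ce^{-\varepsilon'N/2}$. So we may suppose that every $s$ lies in $[-N,2N]$. Let
\[
\mathcal A:=\{j\in[-3N,4N]:W_j>R'\}.
\]
Every integer within $\varepsilon'|n-s|/B$ of $s$ belongs to $\mathcal A$. Hence $\mathcal A$ has density at least $\varepsilon'/(5B)$ among the integers within $2|n-s|$ of $n$. Since this holds for every $n\in[0,N]$, the Hardy--Littlewood maximal inequality gives $|\mathcal A|\ge cN$, with $c$ independent of $R'$.

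Put $\Phi_j:=e^{W_j/2}+e^{R'/4}$ and $\varrho_2:=(1+\varrho_1)/2$. We always have $\EE[\Phi_{j-1}\mid\FF_j]\le(1+e^{-R'/4})\Phi_j$. If $R'$ is large and $W_j>R'$, then $\EE[\Phi_{j-1}\mid\FF_j]\le\varrho_2\Phi_j$. Successive conditioning gives
\[
\EE\,\varrho_2^{-|\mathcal A|}\le(1+e^{-R'/4})^{7N+1}\,\EE\,\Phi_0 .
\]
For large $R'$, Markov's inequality now shows that $\PP(|\mathcal A|\ge cN)$ is exponentially small. This proves (T1).

\subsection*{The bound on $\sigma_N$}
Since $Y=\partial_t$, the shadowing field points along the circle, and its value at time $n$ is
\[
\alpha_n=\sum_{j\ge0}a_{n-1}\cdots a_{n-j}.
\]
By \eqref{e:mart}, $M_j:=b_{n-1}\cdots b_{n-j}$ is a martingale for the filtration $(\FF_{n-j})_{j\ge0}$. It satisfies $M_0=1$, $M_{j+1}\le2M_j$ and $\EE[\sqrt{M_j}\mid\FF_n]\le\varrho^j$.

For large $N$ put $\ell:=N/\log^3N$, and let $L$ be the least integer with $\sqrt N\varrho^L\le1/2$. Thus $L=O(\log N)$. Stop the martingale when it reaches $\ell$, or at time $L$. The optional stopping theorem gives
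\[
1\le2\ell\,\PP\Big(\max_{j\le L}M_j\ge\ell\ \Big|\ \FF_n\Big)+\sqrt\ell\,\varrho^L .
\]
So this event, which is $\FF_{n-L}$-measurable, has conditional probability at least $1/(4\ell)$. The probability that it fails for all of $n=L,2L,\dots,\lfloor N/L\rfloor L$ is at most
\[
\Big(1-\frac1{4\ell}\Big)^{\lfloor N/L\rfloor}\le e^{-c\log^2N}.
\]
By the Borel--Cantelli lemma, almost surely $\max_{0\le n\le N}\alpha_n\ge\ell^{1/\kappa}$ for all large $N$.

Finally, the circle component of any variation is $w_n=\alpha_n+a_0\cdots a_{n-1}(w_0-\alpha_0)$, and $a_0\cdots a_{n-1}\le e^{W_0/\kappa}$. Taking the minimizing variation, we get
\[
\ell^{1/\kappa}\le\sqrt{I_N}+e^{W_0/\kappa}\big(\sqrt{I_N}+\alpha_0\big).
\]
Hence $\sigma_N^2=1/I_N\le C(x)\ell^{-2/\kappa}$ for all large $N$. \qed

\section{Intermittent maps}\label{s:intermittent}

Condition $C_1$ fails in the presence of an indifferent fixed point. For such maps, \cite{BB} gives a lower bound on $\lambda_N$ which is at best of order $N^{-3}$ and involves an unbounded function of $f^N(x)$. For the Pomeau--Manneville family considered there, the order $N^{-1}$ holds at every point.

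\begin{proposition}
Let $f_k(x)=x+x^{1+k}\pmod1$ with $k>0$. If the orbit of $x\in(0,1)$ avoids the discontinuity, then
\[
\lambda_N\ge\sigma_N^2\ge\frac{k^2}{N+1}\qquad\text{for all }N\ge1 .
\]
If $k<1$, then $N\sigma_N^2$ converges to a positive finite constant almost everywhere for the absolutely continuous invariant probability measure.
\end{proposition}

\begin{proof}
The function $u(x):=x(1-\log x)/k$ is increasing on $(0,1]$ and bounded by $1/k$. We have $u(fx)\le(1+x^k)u(x)$. On the first branch this follows from $fx=x(1+x^k)$, and on the second from $fx\le x$. Since $f'(x)=1+(1+k)x^k$,
\[
f'(x)u(x)-u(fx)\ge kx^ku(x)\ge x^{1+k}|\log x|=|Y(x)| .
\]
Consider the variation with $w_N=0$. By backward induction, $|w_n|\le u(f^nx)\le1/k$ for $0\le n\le N$. Hence $I_N\le(N+1)/k^2$. The last statement follows from this bound and Theorem \ref{t:law}, because the invariant measure is ergodic.
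\end{proof}

\section{Conclusions and Future Works}\label{s:conclusions}

The uncertainty of the parameter is governed by the integrability of the shadowing field. Square integrability is equivalent to the rate $N^{-1/2}$. Under condition $T$ the field always has some finite moment, and for almost every parameter it has all moments of order less than one. For measures of maximal entropy on surfaces, this confines the exponent of $\sigma_N$ to the interval $[-1,-1/2]$ for almost every parameter with positive entropy.

Two questions are left open. First, the examples attaining the exponent $-1$ have dimension three, and we do not know whether surfaces, or the standard map itself, obey a better bound. Second, Corollary \ref{c:standard} concerns measures of maximal entropy and says nothing about Lebesgue-typical orbits. The slope $-0.675$ of \cite{SM} lies in the interval above, but our theorem does not cover that experiment. The standard map has recently been shown to have positive entropy with respect to area for large $k$ \cite{OA,Sl}, so the subexponential bound of \cite{MB} applies there on a set of positive area. A polynomial bound for those orbits would need a different argument, since (T2) is a property of measures of maximal entropy.

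\begin{thebibliography}{99}

\bibitem{BS} V. Baladi, D. Smania, \emph{Linear response formula for piecewise expanding unimodal maps}, Nonlinearity 21 (2008), 677--711.

\bibitem{BO} S. Ben Ovadia, \emph{Symbolic dynamics for non-uniformly hyperbolic diffeomorphisms of compact smooth manifolds}, J. Mod. Dyn. 13 (2018), 43--113.

\bibitem{BB} N. Bertozzi, C. Bonanno, \emph{Asymptotic behaviour of the confidence region in orbit determination for hyperbolic maps with a parameter}, arXiv preprint, May 2024.

\bibitem{Bo71} R. Bowen, \emph{Entropy for group endomorphisms and homogeneous spaces}, Trans. Amer. Math. Soc. 153 (1971), 401--414.

\bibitem{Bo72} R. Bowen, \emph{Entropy-expansive maps}, Trans. Amer. Math. Soc. 164 (1972), 323--331.

\bibitem{Bur} D. Burguet, \emph{Periodic expansiveness of smooth surface diffeomorphisms and applications}, J. Eur. Math. Soc. 22 (2020), 413--454.

\bibitem{Bu} J. Buzzi, \emph{Intrinsic ergodicity of smooth interval maps}, Israel J. Math. 100 (1997), 125--161.

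\bibitem{BCS1} J. Buzzi, S. Crovisier, O. Sarig, \emph{Measures of maximal entropy for surface diffeomorphisms}, Ann. of Math. 195 (2022), 421--508.

\bibitem{BCS} J. Buzzi, S. Crovisier, O. Sarig, \emph{Strong positive recurrence and exponential mixing for diffeomorphisms}, arXiv:2501.07455.

\bibitem{GS} B. M. Gurevich, S. V. Savchenko, \emph{Thermodynamic formalism for countable symbolic Markov chains}, Russian Math. Surveys 53 (1998), 245--344.

\bibitem{HT} W. Horbelt, J. Timmer, \emph{Asymptotic scaling laws for precision of parameter estimates in dynamical systems}, Phys. Lett. A 310 (2003), 269--280.

\bibitem{Ke} H. Kesten, \emph{Random difference equations and renewal theory for products of random matrices}, Acta Math. 131 (1973), 207--248.

\bibitem{Ki} J. F. C. Kingman, \emph{Subadditive ergodic theory}, Ann. Probab. 1 (1973), 883--909.

\bibitem{Ma} S. Mar\`o, \emph{Orbit determination for standard-like maps: asymptotic expansion of the confidence region in regular zones}, arXiv:2006.05931.

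\bibitem{MB} S. Mar\`o, C. Bonanno, \emph{Asymptotic behaviour of orbit determination for hyperbolic maps}, arXiv:2012.13017.

\bibitem{MG} A. Milani, G. F. Gronchi, \emph{Theory of Orbit Determination}, Cambridge University Press, 2010.

\bibitem{Ne} S. Newhouse, \emph{Continuity properties of entropy}, Ann. of Math. 129 (1989), 215--235.

\bibitem{Ol} F. Oliveira, \emph{Positive topological entropy for the standard map}, arXiv:2404.02209.

\bibitem{OA} OpenAI, \emph{Positive metric entropy for the standard map at large parameters}, preprint, September 2026, github.com/openai/math.

\bibitem{Ru} D. Ruelle, \emph{Differentiation of SRB states}, Comm. Math. Phys. 187 (1997), 227--241.

\bibitem{Sa} O. Sarig, \emph{Symbolic dynamics for surface diffeomorphisms with positive entropy}, J. Amer. Math. Soc. 26 (2013), 341--426.

\bibitem{SSM} D. Serra, F. Spoto, A. Milani, \emph{A multi-arc approach for chaotic orbit determination problems}, Celestial Mech. Dynam. Astronom. 130 (2018), no.~75.

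\bibitem{Sl} S. Slijep\v{c}evi\'c, \emph{Positivity of metric entropy of the standard map at large parameters}, arXiv:2611.09361.

\bibitem{SM} F. Spoto, A. Milani, \emph{Shadowing Lemma and chaotic orbit determination}, Celestial Mech. Dynam. Astronom. 124 (2016), 295--309.

\bibitem{Wa} Q. Wang, \emph{Convergence of the least squares shadowing method for computing derivative of ergodic averages}, SIAM J. Numer. Anal. 52 (2014), 156--170.

\bibitem{Y} Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57 (1987), 285--300.

\end{thebibliography}

\end{document}
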